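# The exact range of the two stars theorem for multivariate BV spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. and Yu. Brudnyi proved that their space $V$ of functions of bounded $(k,\lambda,p,q)$-variation is isometrically the bidual of the closure $v$ of the smooth functions, provided $1<p\le\infty$, $1<q<\infty$ and the smoothness is less than $k$. We determine all parameters for which this "two stars theorem" holds. For all other parameters, $v^*$ is nonseparable and $v^{**}$ does not even inject into $V$. In that case $v$ contains $\ell_1$, except for the spaces of Wiener type, where we identify $v^{**}$ isometrically. We also determine when $v$ is reflexive and prove an exact formula for the distance to $v$.

## 1. Introduction

### 1.1. The spaces

Fix integers $d,k\ge1$, a real number $\lambda$ and $1\le p,q\le\infty$. Scalars are real. Let $Q_0=[0,1]^d$, and let $P$ be the space of polynomials of degree less than $k$. Cubes are closed and parallel to the axes. A *packing* is a finite family of subcubes of $Q_0$ with disjoint interiors. For $f\in L_q=L_q(Q_0)$ put
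$$E(f,Q)=\inf_{g\in P}\|f-g\|_{L_q(Q)},\qquad e(f,Q)=|Q|^{-\lambda}E(f,Q),$$
$$\gamma(\pi,f)=\big\|(e(f,Q))_{Q\in\pi}\big\|_{\ell_p},\qquad \|f\|=\sup_\pi\gamma(\pi,f).$$
Let $V=\{f\in L_q:\|f\|<\infty\}/P$. Its *smoothness* is
$$s=d\,(\lambda+1/p-1/q).$$
If $s>k$, then $V=\{0\}$ [1, Lemma 3.1], so **we assume $s\le k$ throughout**. Let $v$ be the closure of $C^\infty/P$ in $V$. These are the spaces $V_\kappa$ and $\mathrm v_\kappa$ of [1].

Let $H$ consist of the functions in $L_{q'}$ orthogonal to $P$. They act on $V$ by integration, and we let $U$ be the closure of $H$ in $V^*$. An *atom* on $Q$ is a function $a_Q\in H$ supported in $Q$ with $\|a_Q\|_{q'}\le|Q|^{-\lambda}$. Let $\mathcal B$ be the set of *chains* $\sum_{Q\in\pi}c_Qa_Q$ with $\|(c_Q)\|_{\ell_{p'}}\le1$.

For $q>1$, $U$ is isometrically the atomic space $U_\kappa$ of [1], by [1, Theorem 2.6]. We define $U$ inside $V^*$ in order to cover $q=1$, where finite decompositions into bounded atoms give the wrong norm already for the Hardy space [4]. The symbol $\equiv$ denotes a surjective linear isometry.

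When $q=\infty$ and $\lambda=0$ there is a second natural space. We denote by $W$ the space of everywhere defined bounded functions with $\|f\|_W<\infty$, modulo $P$. Here $E_W$, $\gamma_W$ and $\|\cdot\|_W$ are defined as above, with suprema in place of essential suprema.

### 1.2. Previous results

The main theorem of [1] (Theorems 2.6, 2.7 and Corollary 2.8) states that
$$v^*\equiv U\ \text{ and }\ U^*\equiv V\qquad\text{if }1<p\le\infty,\quad 1<q<\infty,\quad s<k.$$
That paper also notes two endpoint counterexamples, $L_1$ and Jordan's space $BV[0,1]$. The other relevant results are as follows.

- The case $q=\infty$, $\lambda>0$, $p>1$, $s<k$ is announced in [1, Theorem 2.11].
- For $q=\infty$, $\lambda=0$, $1<p<\infty$, $s<k$, the space $v^{**}$ is *isomorphic* to $W$; see [1, Theorem 2.11] and [2]. The case $d=k=1$ is classical [7, 8].
- For the John–Nirenberg space $JN_p$ ($k=q=1$, $s=0$), a predual was found in [5]. Biduality up to equivalent norms follows from [1]; see [14, (5.7)]. Takala [13] proved that $v\ne V$ in this case.
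- Perfekt [11] proved biduality, a distance formula and the $M$-ideal property for a general class of supremum-type norms; see also [6]. This covers spaces with $p=\infty$, such as BMO.

### 1.3. New results

Consider the conditions

**(A)** $1<q<\infty$; or $\lambda>0$ and $s\ge0$.

**(B)** $1<p<\infty$; or $p=\infty$ and $s<k$; or $p=1$ and $s\le0$.

**Theorem 1.** *The following are equivalent.*

1. *The natural pairings give $v^*\equiv U$ and $U^*\equiv V$.*
2. *There is a bounded linear injection $v^{**}\to V$.*
3. *$v^*$ is separable.*
4. *Both* (A) *and* (B) *hold.*

*In this case every $u\in v^*$ is a series $\sum t_jb_j$ with $b_j\in\mathcal B$, and $\|u\|$ is the infimum of $\sum|t_j|$ over such series.*

**Theorem 2.**

(a) *Assume* (A) *and* (B). *If $s\le0$ and $\lambda\le0$, or if $s=k$ and $\lambda\ge0$, then $v=V$ is reflexive. Otherwise $v$ contains $c_0$, and $v\neq V$.*

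(b) *If $q=\infty$, $\lambda=0$ and $1<p<\infty$, then $v$ does not contain $\ell_1$, and $v^{**}\equiv W$.*

(c) *In all remaining cases $v$ contains $\ell_1$.*

Let $N_\delta(f)$ be the supremum of $\gamma(\pi,f)$ over packings with all side lengths at most $\delta$. Put $N_0(f)=\lim_{\delta\to0}N_\delta(f)$.

**Theorem 3.** *Let $p>1$ and $s<k$, and suppose that $q<\infty$ or $\lambda>0$. Then*
$$\operatorname{dist}(f,v)=N_0(f)\qquad(f\in V),$$
$$\|u+z\|^{p'}\ge\|u\|^{p'}+\|z\|^{p'}\qquad(u\in U,\ z\in v^\perp\subset V^*).$$
*If* (A) *also holds, then $V^*=U\oplus v^\perp$, and every functional on $v$ has a unique norm-preserving extension to $V$.*

To my knowledge, the following parts are new.

- Theorem 1 gives a necessary and sufficient condition, and it excludes even an abstract isomorphism outside that range.
- The positive range includes the top smoothness $s=k$ for all $1<p,q<\infty$. For $\lambda\ge0$ this amounts to reflexivity of Sobolev spaces. For $\lambda<0$ the spaces are not reflexive, by Theorem 2(a). The range also includes $q=1$, $0\le s<k$, $p>1$, with equality of norms.
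- Theorem 2(b) improves the isomorphism of [2] to an isometry and includes the endpoint $s=k$. For $k=1$ and $p=d\ge2$, this endpoint is the cube version of Malý's space of functions of bounded $d$-variation [9].
- For $p<\infty$, Theorem 3 strengthens [1] within its original range. There it is shown that $v$ is the kernel of $N_0$ [1, Theorem 2.13].

## 2. Preliminaries

Besides the theorems of Goldstine and Mazur, we use three facts about a Banach space $Y$.

- (Rosenthal [12]) $Y$ contains no copy of $\ell_1$ if and only if every bounded sequence in $Y$ has a weakly Cauchy subsequence.
- (Odell–Rosenthal [10]) If $Y$ is separable and contains no copy of $\ell_1$, then its unit ball $B_Y$ is weak\* sequentially dense in $B_{Y^{**}}$.
- (Bessaga–Pełczyński [3]) If $\inf\|y_n\|>0$ and the sums $\sum_{n\le N}\pm y_n$ are uniformly bounded, then $Y$ contains $c_0$.

Distances in $\mathbb R^d$ are taken in the maximum norm. Write $\ell=\ell(Q)$ for the side length of $Q$. Put $\omega(f,Q)=|Q|^{-1/q}E(f,Q)$ and $\sigma=d/p-s=d/q-d\lambda$. Then $\omega$ is invariant under homotheties, and
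$$e(f,Q)=\ell^{-s}|Q|^{1/p}\omega(f,Q)=\ell^{\sigma}\omega(f,Q).\tag{1}$$
Let $\Pi_Q$ be the orthogonal projection of $L_2(Q)$ onto $P$, and let $\Pi=\Pi_{Q_0}$. These projections extend to $L_1$, with $\sup_Q|\Pi_Qg|\le C|Q|^{-1}\int_Q|g|$.

**Large cubes.** Let $X=L_q/P$. Let $L_\delta(f)$ be the supremum of $\gamma(\pi,f)$ over packings with all sides greater than $\delta$. For $f\in L_q$,
$$\|f\|_X\le\|f\|,\qquad L_\delta(f)\le C_\delta\|f\|_X,\qquad \|f\|=\sup_{b\in\mathcal B}\int fb.\tag{2}$$
The first relation uses the packing $\{Q_0\}$. The second holds because such packings have at most $\delta^{-d}$ cubes. The third is duality in $L_q(Q)/P$ and in $\ell_p$.

We also have
$$\|f\|=\|f\|_X\qquad\text{if }s\le0\text{ and }\lambda\le0.\tag{3}$$
Indeed, $\|(E(f,Q))_{Q\in\pi}\|_{\ell_q}\le\|f\|_X$. This gives (3) directly if $p\ge q$. If $p<q$, use Hölder's inequality and $-\lambda\ge1/p-1/q$.

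**Smooth functions.** For $f\in C^\infty$, Taylor's formula gives
$$\omega(f,Q)\le\min\big\{\max_Q|f|,\ C\ell^k\max_Q|\nabla^kf|\big\}.\tag{4}$$
In particular $C^\infty/P\subset V$, and $v$ is separable. More precisely,
$$\omega(f,Q)=\ell^k\big(\rho(\nabla^kf(x))+O(\ell)\big)\quad\text{uniformly in }x\in Q,$$
where $\rho(\xi)=\omega\big(\sum_{|\alpha|=k}\xi_\alpha y^\alpha/\alpha!,\,Q_0\big)$ is a norm. Hence, uniformly over packings with sides at most $\delta$,
$$\gamma(\pi,f)=\begin{cases}O(\delta^{k-s}),&s<k,\\ \|\rho(\nabla^kf)\|_{L_p(\bigcup\pi)}+O(\delta),&s=k.\end{cases}\tag{5}$$
Thus $N_0(f)=0$ if $s<k$, and $N_0(f)=\|\rho(\nabla^kf)\|_p\le\|f\|$ if $s=k$.

**Mollification** (as in [1, Theorem 2.12]). Fix a smooth probability density $\zeta$ compactly supported in $(0,1)^d$. For $0<t<1$ put
$$T_tf(x)=(1-t)^\sigma\int f((1-t)x+ty)\,\zeta(y)\,dy.$$
The maps $x\mapsto(1-t)x+ty$ send packings to packings. By (1), (2) and Fubini's theorem,
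$$T_tf\in C^\infty,\qquad\|T_tf\|\le\|f\|.\tag{6}$$
As $t\to0$, $T_tf\to f$ in $L_r$ for every finite $r\le q$, and at every point where $f$ is continuous.

**Bumps.** Fix a smooth function $0\le\phi\le1$ supported in $[-\frac13,\frac13]^d$ and equal to $1$ on $[-\frac14,\frac14]^d$. Let $x_*$ be the centre of $Q_0$. For $0<t\le1$ put
$$\phi_{y,t}(x)=\phi\big((x-y)/t\big),\qquad \psi_t=\sum_{z\in\mathbb Z^d}\phi_{x_*+z,\,t}.$$
If $\ell\le t$, then (4) gives $e(\phi_{y,t},Q)\le Ct^{-s}|Q|^{1/p}$. Those cubes of a packing that have $\ell\le t$ and meet the support have total volume at most $(3t)^d$. Therefore
$$N_t(\phi_{y,t})\le Ct^\sigma.\tag{7}$$

## 3. The positive results

The next lemma is the main tool. It is a gliding hump argument. Similar averaging is familiar for supremum norms in the theory of $M$-ideals (cf. [11]).

**Lemma 4.** *Let $p>1$ and $a\ge0$, and let $K\subset V$ be bounded and convex. Suppose that for every $\delta>0$ there are $g\in K$ and $\delta'\in(0,\delta)$ such that $\gamma(\pi,g)\le a$ for every packing with no side length in $(\delta',\delta]$. Then $\inf_{g\in K}\|g\|\le a$.*

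*Proof.* Start with $\delta_0=1$ and apply the hypothesis with $\delta=\delta_{j-1}$ to obtain $g_j$ and $\delta_j$. Given a packing $\pi$, let $\pi_j$ consist of its cubes with sides in $(\delta_j,\delta_{j-1}]$.

The vector $(e(g_j,Q))_{Q\in\pi}$ is the sum of a vector of norm at most $a$ and a vector supported on $\pi_j$ of norm at most $M=\sup_K\|g\|$. The $\pi_j$ are disjoint, and $e(\cdot,Q)$ is a seminorm. Hence
$$\Big\|\frac1n\sum_{j=1}^ng_j\Big\|\le a+Mn^{1/p-1}.$$
Let $n\to\infty$. ∎

Let $i:v\to X$ be the inclusion.

**Proposition 5.** *If $p>1$ and $(p,s)\ne(\infty,k)$, then $i^{**}$ is injective. Equivalently, $i^*(X^*)$ is norm dense in $v^*$.*

*Proof.* Suppose that $F\in B_{v^{**}}$ and $i^{**}F=0$, but $F(u)>\varepsilon>0$ for some $u\in B_{v^*}$. Put
$$K=\{f\in C^\infty/P:\ \|f\|\le1,\ u(f)>\varepsilon\}.$$
By Goldstine's theorem, some net in $K$ converges weak\* to $F$. This net tends weakly to $0$ in $X$. Since $K$ is convex, there are $f_n\in K$ with $\|f_n\|_X\to0$.

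We can also arrange that $N_0(f_n)\to0$. This is automatic if $s<k$. If $s=k$, then $1<p<\infty$. By (5), $\nabla^kf_n$ is bounded in $L_p$. It tends to $0$ in distributions, hence weakly in $L_p$. Replacing the $f_n$ by convex combinations of tails, we obtain $\|\nabla^kf_n\|_p\to0$. Then $N_0(f_n)\to0$ by (5).

Given $\delta$, choose $n$ and then $\delta'<\delta$ with $L_\delta(f_n)+N_{\delta'}(f_n)\le\varepsilon/2$. Lemma 4 gives $\inf_K\|f\|\le\varepsilon/2$. This contradicts $u>\varepsilon$ on $K$. ∎

**Lemma 6.** *Under* (A), *$B_V$ is weakly compact in $X$, and $T_tf\to f$ in $X$ for every $f\in V$.*

*Proof.* By (2), $B_V$ is bounded and weakly closed in $X$. This settles the case $1<q<\infty$.

Let $q=\infty$ and $\lambda>0$. Every $f\in B_V$ is within $2^{-nd\lambda}$ of the finite-dimensional space of piecewise polynomials on the dyadic grid of side $2^{-n}$. So $B_V$ is norm compact in $X$. By (6), convergence of $T_tf$ in $L_1$ then implies convergence in $X$.

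Let $q=1$, $\lambda>0$ and $s\ge0$. We use the standard Calderón–Zygmund argument (cf. [5]). The number $\theta=\min(1,\lambda)$ is positive, and $\theta\ge1/p'$. Hölder's inequality gives
$$\sum_QE(f,Q)\le\|f\|\Big(\sum_Q|Q|\Big)^\theta\tag{8}$$
for every countable family of nonoverlapping cubes.

Put $r=2/\theta$, and take $g\in H\subset L_\infty$ with $\|g\|_r\le1$. Let $\mathcal D_0=\{Q_0\}$. For $j\ge1$ let $\mathcal D_j$ consist of the maximal dyadic cubes on which the mean of $|g|$ exceeds $2^j$. These cubes have total volume at most $2^{-jr}$, and the mean of $|g|$ on each is at most $2^{j+d}$. Put
$$g_j=\sum_{Q\in\mathcal D_j}(g-\Pi_Qg)1_Q.$$
Then $g_0=g$, and $g_j=0$ for large $j$.

The difference $g_j-g_{j+1}$ vanishes outside $\bigcup\mathcal D_j$ and is orthogonal to $P$ on each $Q\in\mathcal D_j$. On a cube $R\in\mathcal D_{j+1}$ inside $Q$ it equals $\Pi_Rg-\Pi_Qg$. On the rest of $Q$ it equals $g-\Pi_Qg$, and there $|g|\le2^{j+1}$ almost everywhere. Thus $|g_j-g_{j+1}|\le C2^j$, and (8) yields
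$$\Big|\int fg\Big|\le C\|f\|\sum_{j\ge0}2^j2^{-2j}\le C\|f\|.$$
By duality, $\|f-\Pi f\|_{r'}\le C\|f\|$. Since $1<r'<\infty$, weak compactness follows. ∎

**Proof that (4) implies (1), (2) and (3) in Theorem 1.** If $p=1$, then $d\lambda\le s\le0$, so (A) forces $1<q<\infty$. By formula (3), $v=V=X$ is reflexive, and $i^{**}$ is injective. If $p>1$, then $i^{**}$ is injective by Proposition 5.

By Lemma 6 and Goldstine's theorem, $i^{**}(B_{v^{**}})$ is the weak closure of $B_v$ in $X$. By (6) and Lemma 6, this closure is $B_V$. So $i^{**}$ is an isometry of $v^{**}$ onto $V$ that extends the identity of $v$. It satisfies
$$F(g|_v)=\int (i^{**}F)\,g\qquad(F\in v^{**},\ g\in H).$$
Consequently, restriction $U\to v^*$ is isometric. The polynomials in $H$ separate the points of $V\equiv v^{**}$, so they are dense in $v^*$. Thus restriction is onto and $v^*$ is separable.

Finally, formula (2) gives $\|F\|=\sup_{b\in\mathcal B}F(b)$ for all $F\in v^{**}$. By the Hahn–Banach theorem, $B_{v^*}$ is the norm-closed convex hull of $\mathcal B$. Successive approximation gives the stated series. ∎

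**Proof of Theorem 3.** Under the hypotheses, $T_tf\to f$ in $X$ for every $f\in V$. The seminorm $N_0\le\|\cdot\|$ vanishes on $v$, so $\operatorname{dist}(f,v)\ge N_0(f)$.

Fix $f\in V$, $h\in v$ and $\varepsilon>0$, and put
$$K=\{h+f-g:\ g\in C^\infty/P,\ \|g\|\le\|f\|,\ \|f-g\|_X\le\varepsilon\}.$$
For each $\delta>0$,
$$\limsup_{t\to0}L_\delta(h+f-T_tf)\le\|h\|,\qquad N_0(h+f-T_tf)=N_0(f).$$
So Lemma 4 applies with $a=\|(\|h\|,N_0(f))\|_{\ell_p}+\varepsilon$. It provides a smooth $g$ such that
$$\|f-g\|_X\le\varepsilon,\qquad\|h+f-g\|\le\big\|(\|h\|,N_0(f))\big\|_{\ell_p}+2\varepsilon.$$
Taking $h=0$ proves the distance formula.

For $u\in H$ and $z\in v^\perp$, apply $u+z$ to $h+f-g$ and let $\varepsilon\to0$. This gives
$$u(h)+z(f)\le\|u+z\|\,\big\|(\|h\|,\|f\|)\big\|_{\ell_p}.$$
By (6), $\|u|_v\|=\|u\|$. Optimizing over $h$ and $f$ proves the inequality for $u\in H$, and density extends it to $U$.

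Under (A), restriction maps $U$ isometrically onto $v^*$. Hence $V^*=U\oplus v^\perp$, and the inequality gives uniqueness of norm-preserving extensions. ∎

## 4. Copies of $\ell_1$: proof of Theorem 2(c)

The parameters not covered by parts (a) and (b) fall into the four cases below.

**Case 1: $p=1$ and $s>0$.** Let $R\subset Q_0$ be a dyadic cube and let $m$ be a large power of $2$. Consider the smooth function
$$f_R(x)=m^{-s}|R|^{-1}\psi_1(mx)1_R(x).$$
The grid of side $1/m$ in $R$ is a packing $\pi_R$ with $\gamma(\pi_R,f_R)=\omega(\psi_1,Q_0)=:c>0$. Since $0<s\le k$, (4) gives
$$\omega(f_R,Q)\le Cm^{-s}|R|^{-1}\min\{1,(m\ell)^k\}\le C\ell^s/|R|.$$
So $e(f_R,Q)\le C|Q|/|R|$. Only cubes meeting $R$ contribute, and therefore $N_{\ell(R)}(f_R)\le3^dC$. By (2), $L_{\ell(R)}(f_R)\le1$ if $m$ is large.

For pairwise disjoint dyadic cubes $R_n$ we conclude that
$$c\sum|a_n|\le\Big\|\sum a_nf_{R_n}\Big\|\le C\sum|a_n|.$$
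The lower bound comes from the union of the packings $\pi_{R_n}$.

**Case 2: $p=\infty$ and $s=k$.** By (4) and (5), $\|f\|\approx\|f^{(k)}\|_\infty$ for smooth $f=f(x_1)$. So $v$ contains $C[0,1]$, and hence $\ell_1$.

In the last two cases we construct smooth functions $f_n$, bounded in $V$ and in $L_q$, with no subsequence that is weakly Cauchy in $L_q$. Since $P$ is finite-dimensional, no subsequence is then weakly Cauchy in $X$, nor in $v$. Rosenthal's theorem gives $\ell_1\subset v$.

**Case 3: $q=1$, and either $s<0$ or $(p,s)=(1,0)$.** For an integer $m$, let $f(x)=t^{-d}\psi_t(mx)$. This function is nonnegative, has integral $\int\phi$, and is supported on a set of measure at most $t^d$.

If $(p,s)=(1,0)$, then $\|f\|\le C$ by (3). Let $s<0$. For $\ell>1/m$ we have $\omega(f,Q)\le C$, so $e(f,Q)\le C|Q|^{1/p}$. For $\ell\le1/m$ we have $e(f,Q)\le m^st^{-d}|Q|^{1/p}$. Choosing $m$ with $m^st^{-d}\le1$ again gives $\|f\|\le C$.

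Let $t=t_n\to0$. No subsequence of the resulting sequence is uniformly integrable, so none is weakly Cauchy in $L_1$.

**Case 4: $q=\infty$, and either $\lambda<0$ or $(p,\lambda)=(\infty,0)$.** Take $0<r\le1/10$. If $\lambda<0$, then $\sigma>0$, and we also require $2r^\sigma<1$. For a sequence $\epsilon$ of zeros and ones, let
$$y_n(\epsilon)=\Big(\sum_{j=1}^n\epsilon_jr^j,0,\dots,0\Big),\qquad0\le n\le\infty,$$
and put
$$f_n=\sum_{\epsilon\in\{0,1\}^n}\epsilon_n\,\phi_{y_n(\epsilon),\,r^n}.$$
The centres are at least $\frac89r^n$ apart, and $|y_\infty(\epsilon)-y_n(\epsilon)|\le r^n/9$. So $0\le f_n\le1$ and $f_n(y_\infty(\epsilon))=\epsilon_n$. No subsequence converges pointwise. Hence none is weakly Cauchy in $C(Q_0)$ or, equivalently, in $L_\infty$.

If $(p,\lambda)=(\infty,0)$, then $\|f_n\|\le1$ by (3). Let $\lambda<0$. For $0\le j<n$, the support of $f_n$ lies within distance $r^j$ of the $2^j$ points $y_j(\epsilon)$. So at most $(4/r)^d2^j$ cubes of a packing have $r^{j+1}<\ell\le r^j$ and meet this support. Each of them has $e(f_n,Q)\le r^{j\sigma}$. Using (7) for the cubes with $\ell\le r^n$, we get
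$$\|f_n\|\le(4/r)^d\sum_{j<n}(2r^\sigma)^j+C(2r^\sigma)^n,$$
which is bounded. ∎

## 5. Spaces of Wiener type: proof of Theorem 2(b)

Here $q=\infty$, $\lambda=\sigma=0$ and $1<p<\infty$. Elements of $v$ are continuous, and $\delta_x(g)=(g-\Pi g)(x)$ defines a bounded family of functionals on $v$. For $F\in v^{**}$, let $JF$ be the function $x\mapsto F(\delta_x)$ modulo $P$. We show that $J$ is an isometry onto $W$. Steps 1 and 2 reprove facts close to those in [2]. Step 3 gives the exact norm.

Functionals in $X^*$ act on continuous functions as measures. Dominated convergence and Proposition 5 therefore give the following.

(†) *Suppose that functions $f_n$ representing elements of $v$ are bounded in $V$ and in $L_\infty$, and converge pointwise to $f$. Then they converge weak\* to some $F\in v^{**}$, and $JF=f$ modulo $P$.*

**Step 1: $v$ contains no $\ell_1$, and $\|J\|\le1$.** Let $f_n\in B_v$ with $\Pi f_n=0$. Pass to a subsequence along which, for each cube $Q$ with rational vertices, both $E(f_n,Q)$ and a choice of best approximating polynomials converge. For $x\in Q$,
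$$\Delta(x):=\limsup f_n(x)-\liminf f_n(x)\le2\lim E(f_n,Q).$$
Finitely many distinct points lie in disjoint cubes of this kind. Thus $\sum_x\Delta(x)^p\le2^p$, and $f_n$ converges outside a countable set. A further diagonal subsequence converges everywhere, and it is weakly Cauchy by (†). So $v$ contains no $\ell_1$.

By the Odell–Rosenthal theorem, each $F\in v^{**}$ is the weak\* limit of smooth functions $f_n$ with $\Pi f_n=0$ and $\|f_n\|\le\|F\|$. They converge pointwise and boundedly to $JF$. Compactness of the best approximating polynomials gives $E_W(JF,Q)\le\liminf E(f_n,Q)$. Hence $\|JF\|_W\le\|F\|$.

**Step 2: $J$ is onto.** First let $h\in\ell_p(Q_0)$ be supported on the distinct points $x_1,x_2,\dots$. Choose $t_n\to0$ so that $x_1,\dots,x_n$ are more than $3t_n$ apart, and put
$$h_n=\sum_{j\le n}h(x_j)\phi_{x_j,t_n}.$$
A cube of side at most $t_n$ meets at most one of the supports. So (7) gives $N_{t_n}(h_n)\le C\|h\|_{\ell_p}$. Each support meets at most $3^d$ nonoverlapping cubes of side greater than $t_n$, so also $L_{t_n}(h_n)\le C\|h\|_{\ell_p}$. Since $h(x_j)\to0$, we have $h_n\to h$ pointwise. By (†), $h\in J(v^{**})$ and $\|h\|_W\le C\|h\|_{\ell_p}$.

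Conversely, suppose that $h\in W$ has countable support. Its zeros are dense, so $E_W(h,Q)\ge|h(x)|/2$ for $x\in Q$. Thus, for countably supported $h$,
$$\tfrac12\|h\|_{\ell_p}\le\|h\|_W\le C\|h\|_{\ell_p}.\tag{9}$$

Now let $f\in W$. If $Q$ is a neighbourhood of $x$ relative to $Q_0$, then $\limsup_{y\to x}|f(y)-f(x)|\le2E_W(f,Q)$. As in Step 1, it follows that $f$ is continuous outside a countable set. In particular $f$ is Borel, and $\|f\|\le\|f\|_W$.

By (6), the functions $T_{1/n}f$ are bounded in $V$. They are uniformly bounded and converge to $f$ outside a countable set. A subsequence therefore converges everywhere to some $\tilde f$, and $\tilde f\in J(v^{**})$ by (†). The difference $f-\tilde f\in W$ has countable support, so it lies in $\ell_p(Q_0)$ by (9). Hence $f\in J(v^{**})$.

**Step 3: $\|F\|\le\|JF\|_W$.** Take smooth $f_n\to F$ as in Step 1, with pointwise limit $f$. Let $K$ be the convex hull of an arbitrary tail of $(f_n)$. It suffices to prove
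$$\inf_{g\in K}\|g\|\le\|f\|_W.\tag{10}$$
Indeed, given $u\in B_{v^*}$ and $\varepsilon>0$, we can choose the tail so that $u>F(u)-\varepsilon$ on $K$.

For a packing $\pi$, put $D(\pi)=0$ if $s<k$, and
$$D(\pi)=\int_{Q_0\setminus\bigcup\pi}\rho(\nabla^kf)^p\qquad\text{if }s=k.$$
We claim that
$$\gamma_W(\pi,f)^p+D(\pi)\le\|f\|_W^p.\tag{11}$$
Only the case $s=k$ needs proof. Applying (5) and (6) to $T_tf$ and letting $t\to0$ shows that $\nabla^kf\in L_p$ and $\|\rho(\nabla^kf)\|_p\le\|f\|$. By rescaling, $\int_R\rho(\nabla^kf)^p$ is at most the supremum of $\gamma(\pi',f)^p$ over packings $\pi'$ in the cube $R$. Exhausting $Q_0\setminus\bigcup\pi$, up to a null set, by nonoverlapping cubes $R$ gives (11).

Fix $\delta>0$. Let $Z$ be the set of pairs $(\pi,\nu)$ such that

- $\pi=(Q_1,\dots,Q_m)$ is a packing, possibly empty, with sides at least $\delta$;
- $\nu=(\nu_1,\dots,\nu_m)$, where $\nu_j$ is a signed measure on $Q_j$ annihilating $P$, and $\sum\|\nu_j\|^{p'}\le1$.

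Since $m\le\delta^{-d}$, the set $Z$ is compact under Hausdorff convergence of the cubes and weak\* convergence of the measures. Write $\nu(g)=\sum\int g\,d\nu_j$. For continuous $g$ we have $\gamma(\pi,g)=\max_\nu\nu(g)$. For the Borel function $f$ we have $\nu(f)\le\gamma_W(\pi,f)$. The functions
$$\Phi_n(\pi,\nu)=\Big(\nu(f_n)-\big(\|f\|_W^p-D(\pi)\big)^{1/p}\Big)_+$$
are continuous and uniformly bounded on $Z$. By dominated convergence and (11), they tend to $0$ pointwise, hence weakly in $C(Z)$. If $s=k$, then also $\nabla^kf_n\to\nabla^kf$ weakly in $L_p$, since this sequence is bounded by (5).

Let $\eta>0$. Apply Mazur's theorem in $C(Z)$, or in $C(Z)\times L_p$ if $s=k$. We obtain $g\in K$ such that
$$\gamma(\pi,g)\le\big(\|f\|_W^p-D(\pi)\big)^{1/p}+\eta$$
for all packings with sides at least $\delta$. If $s=k$, we also obtain $\|\rho(\nabla^kg-\nabla^kf)\|_p\le\eta$.

By (5), there is $\delta'<\delta$ such that $\gamma(\pi',g)\le D(\pi)^{1/p}+2\eta$ whenever $\pi'$ has sides at most $\delta'$ and does not overlap $\pi$. Therefore
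$$\gamma(\pi\cup\pi',g)\le\|f\|_W+3\eta.$$
Since $\delta$ and $\eta$ are arbitrary, Lemma 4 gives (10). ∎

**End of the proof of Theorem 1.** Statement (1) implies statement (2). It remains to show that statements (2) and (3) fail when (A) or (B) fails. We are then in case (b) or (c) of Theorem 2.

In case (c), $v$ contains $\ell_1$. So $v^*$ has $\ell_\infty$ as a quotient and is nonseparable. Also $v^{**}$ contains $\ell_\infty^*$, which has cardinality $2^{\mathfrak c}$, whereas $V$ has cardinality $\mathfrak c$.

In case (b), $v^{**}$ contains $\ell_p(Q_0)$ by (9). Since $1<p<\infty$, every functional on $\ell_p(Q_0)$ has countable support. So no countable family of bounded functionals separates the points of $v^{**}$. A countable dense subset of $v^*$ would be such a family. A bounded injection into $V$ would also produce one, because countably many polynomials in $H$ separate the points of $V$. ∎

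## 6. Reflexivity: proof of Theorem 2(a)

Assume (A) and (B). By Theorem 1, $v$ is reflexive if and only if $v=V$.

If $s\le0$ and $\lambda\le0$, then $1<q<\infty$ and $v=X$ by (3). If $s=k$ and $\lambda\ge0$, then $1<p<\infty$ and $1/q\ge1/p-k/d$, with strict inequality when $q=\infty$. The Sobolev–Poincaré inequality gives $e(f,Q)\le C\|\nabla^kf\|_{L_p(Q)}$. Together with (5), this shows that $\|f\|\approx\|\nabla^kf\|_p$ on $v$. In both cases $v$ is reflexive.

In the other cases we find smooth $f_n$ with $\inf\|f_n\|>0$ and uniformly bounded sums $\sum_{n\le N}\pm f_n$. The Bessaga–Pełczyński theorem then gives $c_0\subset v$.

If $0<s<k$, take $f_n(x)=2^{-ns}\psi_1(2^nx)$. The dyadic grid of side $2^{-n}$ gives $\|f_n\|\ge\omega(\psi_1,Q_0)$. By (4),
$$\sum_n\omega(f_n,Q)\le C\sum_n2^{-ns}\min\{1,(2^n\ell)^k\}\le C\ell^s,$$
so the signed sums are bounded by (1).

If $s\le0$, $\lambda>0$ and $p=\infty$, take $f_n=2^{n\sigma}\phi_{x_*,2^{-n}}$. The cube of side $2^{-n}$ centred at $x_*$ gives the same lower bound. Moreover,
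$$e(f_n,Q)\le C\min\{(2^n\ell)^{k-s},(2^n\ell)^{-d\lambda}\},$$
and these bounds have uniformly bounded sum.

Two cases remain, both with $p<\infty$:
$$\text{(I)}\quad s\le0,\ \lambda>0;\qquad\qquad\text{(II)}\quad s=k,\ \lambda<0.$$
We treat them together, dominating $e(f_n,Q)^p$ by measures of Riesz product type. For a given integer $m$, the cubes of the grid of side $1/m$ are called *cells*.

**Lemma 7.** *In cases* (I) *and* (II) *there is a constant $C_0$ with the following property. For every $\eta>0$ there are an integer $m>1/\eta$, a smooth $h$ vanishing near the boundaries of the cells, and a positive continuous $w$ with mean $1$ on every cell, such that:*

1. *$\|h\|_q\le\eta$ and $N_0(h)\le\eta$;*
2. *every cell $R$ contains a cube $R'$ with $e(h,R')^p\ge|R|/C_0$;*
3. *$e(ah,Q)^p\le C_0\int_Qw$ for every cube $Q\subset Q_0$ and every function $a$ that is constant on each cell and satisfies $|a|\le1$.*

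*Proof.* Let $0<t\le1/6$ and $\tau(x)=\operatorname{dist}(mx,\,x_*+\mathbb Z^d)$. In property 3 we may assume that $Q$ meets the support of $h$. For the functions below, this implies $\tau\le t/3+m\ell$ on $Q$.

*Case* (I). Put
$$h(x)=m^{-s}t^{-\sigma}\psi_t(mx),\qquad w=\tfrac12+c\,t^{-d-1}(3t-\tau)_+,$$
where $c=c(d)$ normalizes the mean. Then $N_0(h)=0$ and $\|h\|_q=Cm^{-s}t^{d\lambda}$. Property 2 holds for the concentric cube $R'$ of side $t/m$. For property 3 there are three ranges.

- If $\ell\le t/m$, then (4) gives $e(ah,Q)^p\le Ct^{-d}|Q|$, and $w\ge ct^{-d}$ on $Q$.
- If $t/m<\ell\le1/m$, then $Q$ meets at most $2^d$ bumps. So $e(ah,Q)\le(t/m)^{-d\lambda}\|h\|_{L_q(Q)}\le Cm^{-d/p}$. Also $Q$ contains a cube of side $t/m$ that meets the support, so $\int_Qw\ge cm^{-d}$.
- If $\ell>1/m$, then $e(ah,Q)\le m^{d\lambda}\|h\|_q$ and $\int_Qw\ge m^{-d}/2$.

Fix $m>1/\eta$ and then take $t$ small. This settles the last range and property 1.

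*Case* (II). Here $\beta:=-\lambda dp=d-kp-dp/q$ lies in $(0,d)$. Put
$$h(x)=m^{-k}t^{-d/q}\psi_t(mx),\qquad w=c_t\max(t,\tau)^{\beta-d}.$$
Since $0<\beta<d$, the normalizing constant $c_t$ is bounded above and away from $0$, uniformly in $t$. We have $\|h\|_q=Cm^{-k}$, and (5) gives $N_0(h)^p\le Ct^\beta$. So property 1 holds for large $m$ and small $t$.

All the $\psi_t$ vanish on a fixed subset of $Q_0$ of positive measure. Equivalence of norms on $P$ then gives $\|\psi_t\|_q\le CE(\psi_t,Q_0)$. This proves property 2 with $R'=R$. For property 3:

- If $\ell\le t/m$, then (4) gives $e(ah,Q)^p\le Ct^{\beta-d}|Q|$.
- If $t/m<\ell\le1/m$, then $e(ah,Q)^p\le\ell^\beta\|h\|_{L_q(Q)}^p\le C(m\ell)^{\beta-d}|Q|$.
- If $\ell>1/m$, then $\omega(ah,Q)\le Cm^{-k}$, so $e(ah,Q)^p\le C|Q|$.

In each range the bound is at most $C|Q|\min_Qw$. ∎

We now construct smooth functions $f_n$, positive continuous functions $\mu_n$ and decreasing numbers $\delta_n>0$ such that
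$$\mu_n(x)\le2\mu_n(y)\qquad\text{whenever }|x-y|\le2\delta_n.\tag{12}$$
Write $\mu_n(Q)=\int_Q\mu_n$. Start with $\mu_0=1$ and $\delta_0=1$.

At stage $n$, apply Lemma 7 with a small $\eta<\delta_{n-1}$. On each cell $R$, with centre $x_R$, put
$$f_n=\mu_{n-1}(x_R)^{1/p}h,\qquad\mu_n=\mu_{n-1}w.$$
If $\eta$ is small enough, then (2) and (5) give
$$L_{\delta_{n-1}}(f_n)\le2^{-n},\qquad N_0(f_n)<2^{-n}.$$
Next, $w$ is positive with mean $1$ on each cell, $\mu_{n-1}$ is uniformly continuous, and the cells meeting $\partial Q$ have total volume $O(1/m)$. Hence $\mu_n(Q)-\mu_{n-1}(Q)\to0$ as $\eta\to0$, uniformly in $Q$. So we may also require
$$\Big|\log\frac{\mu_n(Q)}{\mu_{n-1}(Q)}\Big|\le2^{-n}\qquad\text{whenever }\ell(Q)\ge\delta_{n-1}.\tag{13}$$
Finally, choose $\delta_n<\delta_{n-1}$ so that (12) holds and $N_{\delta_n}(f_n)\le2^{-n}$.

By (13), $\frac13\le\mu_n(Q_0)\le3$. Likewise $\mu_n(Q)\le3\mu_N(Q)$ whenever $N\ge n$ and $\ell(Q)\ge\delta_n$. Properties 2 and 3 of Lemma 7, together with (12) for $\mu_{n-1}$, give
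$$\|f_n\|^p\ge\frac{\mu_{n-1}(Q_0)}{2C_0}\ge\frac1{6C_0},\qquad e(f_n,Q)^p\le2C_0\,\mu_n(Q)\quad\text{if }\ell(Q)\le\delta_{n-1}.$$

Given a packing $\pi$, let $\pi_n$ consist of its cubes with sides in $(\delta_n,\delta_{n-1}]$. Then $\gamma(\pi\setminus\pi_n,f_n)\le2^{1-n}$, and the $\pi_n$ are disjoint. Consequently
$$\gamma\Big(\pi,\sum_{n\le N}\pm f_n\Big)\le2+\Big(6C_0\sum_{n\le N}\sum_{Q\in\pi_n}\mu_N(Q)\Big)^{1/p}\le2+(18C_0)^{1/p}.$$
Thus $v$ contains $c_0$, and Theorem 2 is proved. ∎
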